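\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
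\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{Log-Concavity of Affine Stanley Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affine Stanley symmetric functions include the dual $k$-Schur functions of affine Schubert calculus and the cylindric skew Schur functions of quantum Schubert calculus. Wang, Zhang and Zhang conjectured that normalized dual $k$-Schur polynomials and normalized $k$-Schur polynomials are Lorentzian. We prove both conjectures. More generally, the normalization of every affine Stanley polynomial, and of every homogenized affine stable Grothendieck polynomial, is the volume polynomial of nef divisors on an irreducible projective variety. This holds in any number of variables.

The proof reads each column of a periodic pipe dream in its own linear order, reminiscent of the tilted orders of Gao, Gao and Gao. This turns the polynomial into the trace of a product of divided difference operators, which we compute on a variety of closed chains of flags. As an application, the quantum Kostka numbers of Grassmannians are log-concave in every degree.
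\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Affine Schubert calculus} is the intersection theory of the affine Grassmannian of $\mathrm{SL}_n$. Lam \cite{Lam08} identified its Schubert classes with symmetric functions: the \emph{$k$-Schur functions} $s^{(k)}_\lambda$ in homology and the \emph{dual $k$-Schur functions} in cohomology, where $k=n-1$. The dual $k$-Schur functions belong to the larger family of \emph{affine Stanley symmetric functions} $\tF_w$, indexed by affine permutations \cite{Lam06}. This family also contains the \emph{cylindric skew Schur functions}, whose coefficients describe products in the quantum cohomology of Grassmannians \cite{Pos05}. Its $K$-theoretic counterpart consists of the \emph{affine stable Grothendieck polynomials} $G_w$ \cite{Lam06,LSS10}.

The theory of \emph{Lorentzian polynomials} \cite{BH20} brings Hodge-theoretic inequalities to the coefficients of such functions. The \emph{normalization} of a polynomial is defined by the linear operator $\Nm(x^\alpha)=x^\alpha/\alpha!$. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS22} proved that normalized Schur polynomials are Lorentzian, and deduced that Kostka numbers are log-concave along root directions. Wang, Zhang and Zhang proposed two affine analogues.

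\begin{conj}[{\cite[Section 5]{WZZ24}}]\label{conj:WZZ}
For every $k$-bounded partition $\lambda$, in any finite number of variables:
\begin{enumerate}
\item the normalized dual $k$-Schur polynomial indexed by $\lambda$ is Lorentzian;
\item the normalized $k$-Schur polynomial $\Nm(s^{(k)}_\lambda)$ is Lorentzian.
\end{enumerate}
\end{conj}

They proved that dual $k$-Schur, affine Stanley and cylindric skew Schur polynomials have M-convex support, which is a necessary condition. Zhang \cite{Zha26} recently proved the Lorentzian property for skew Schur polynomials, which are the cylindric ones that do not wrap around the cylinder. His proof starts from a specialization of a Schubert polynomial. This approach cannot reach the affine case. A symmetric specialization $\mathfrak S_u(x_1,\dots,x_m,0,0,\dots)$ is Schur positive, whereas $\tF_{s_2s_1s_0}=s_{21}-s_{111}$ for $n=3$. For the same reason, $\tF_w$ is in general not the class of a subvariety of a Grassmannian, although a truncation of it can be \cite{KLS13}. This leaves the following problem.

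\begin{prob}\label{prob:variety}
Realize the coefficients of $\tF_w$ and $G_w$, in any number of variables, as intersection numbers of nef divisors on an irreducible variety.
\end{prob}

Our approach resembles an idea of Gao, Gao and Gao \cite{GGG26}. A cyclic problem has no global linear order, but each column can be given its own. They read each column of a permutation matrix in a cyclically shifted, or \emph{tilted}, order. The tilted data determine a word, the word determines chains of flags, and these chains show that the variety representing the minimal-degree term of a quantum product is irreducible. We take similar steps on the cylinder, with no restriction on how often the shape winds around it. Our proofs do not depend on the theorems of \cite{GGG26}.

The first main theorem is an operator formula. Write $G_w(x;\beta)=\sum_{j\ge0}\beta^jG_w^{(j)}(x)$, where $G_w^{(j)}$ has degree $\ell(w)+j$ and nonnegative coefficients, and $G_w^{(0)}=\tF_w$.

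\begin{theorem}\label{thm:main-trace}
Suppose that $G_w(x_1,\dots,x_m;\beta)\ne0$. There are explicit integers $c_1,\dots,c_n\in\{0,\dots,m\}$, at least one of them equal to $m$, such that
\[
(x_1\cdots x_m)^n\,G_w(x_1^{-1},\dots,x_m^{-1};\beta)=\Tr(B_{c_n}\cdots B_{c_1}).
\]
Here $B_0=1$, and for $c\geq1$,
\[
B_c=\xi_1\cdots\xi_c\,(\xi_1+\beta)\cdots(\xi_{c-1}+\beta)\,\partial_{c-1}\cdots\partial_1 .
\]
These operators act on an $m!$-dimensional space defined in Section~\ref{sec:algebra}.
\end{theorem}

Each $\partial_a$ is integration along a $\PP^1$-bundle, the other factors are top Chern classes of globally generated bundles, and the trace closes a chain of flags into a cycle. This leads to the second main theorem, which solves Problem~\ref{prob:variety}.

\begin{theorem}\label{thm:main-volume}
Let $w$ be an affine permutation of period $n$, and let $m\ge1$ and $e\ge0$. The normalization of each of the following is a volume polynomial, and hence is Lorentzian:
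\begin{enumerate}
\item $\tF_w(x_1,\dots,x_m)$;
\item $\sum_{j=0}^{e}x_0^{e-j}G_w^{(j)}(x_1,\dots,x_m)$, as well as $G_w^{(e)}(x_1,\dots,x_m)$;
\item $(x_1\cdots x_m)^{n-1}\,\tF_w(x_1^{-1},\dots,x_m^{-1})$.
\end{enumerate}
In particular, Conjecture~\ref{conj:WZZ}(1) holds.
\end{theorem}

It follows that affine stable Grothendieck polynomials have saturated Newton polytopes, and that quantum Kostka numbers are log-concave. The third theorem completes the proof of Conjecture~\ref{conj:WZZ}. It is much easier, being a short deduction from Lam's theorem.

\begin{theorem}\label{thm:main-kschur}
For every $k$-bounded partition $\lambda$ and every $m\ge1$, the polynomial $\Nm(s_\lambda^{(k)}(x_1,\dots,x_m))$ is a volume polynomial, and hence is Lorentzian.
\end{theorem}

Several ingredients have precedents. Obtaining log-concavity from the class of an irreducible variety, after inverting the variables, is the method of \cite{HMMS22}, developed further in \cite{RSW23,CLM24,Zha26}. Our operator formula is a cyclic relative of Magyar's formula for Schubert polynomials \cite{Mag98} and its extension to Grothendieck polynomials \cite{MSS22}. The numbers $c_j$ are the juggling cards of \cite{ER96}, and closely related words appear as juggling braids in \cite{CGGS21}. Varieties of closed chains of flags go back to Lusztig \cite{Lus85}. We also recall a 2026 announcement, by Nguyen-Dang and Wang, of volume models for ordinary Schubert and Grothendieck polynomials built from globally generated bundles on Bott--Samelson towers. That attribution is from memory, and no result of theirs is used. We claim no novelty for Theorem~\ref{thm:main-volume} when $w$ is a finite permutation.

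Section~\ref{sec:prelim} collects background. Section~\ref{sec:comb} cuts a periodic pipe dream into columns, and Section~\ref{sec:trace} converts the columns into operators and proves Theorem~\ref{thm:main-trace}. Section~\ref{sec:geom} studies closed chains of flags. Section~\ref{sec:logconcave} proves Theorems~\ref{thm:main-volume} and~\ref{thm:main-kschur}, and Section~\ref{sec:quantum} gives the application to quantum cohomology.

\section{Preliminaries}\label{sec:prelim}

Fix integers $n\ge2$ and $m\ge1$. We write $[m]=\{1,\dots,m\}$ and $x=(x_1,\dots,x_m)$. All varieties are complex.

\subsection{Affine Stanley Symmetric Functions}

Call a bijection $g:\Z\to\Z$ \emph{periodic} if $g(j+n)=g(j)+n$ for all $j$. The \emph{affine symmetric group} $\tS_n$ consists of the periodic bijections $w$ with $\sum_{j=1}^n(w(j)-j)=0$. Its Coxeter generators are the elements $s_a$, for $a\in\Z/n$, that exchange $b$ and $b+1$ for every $b\equiv a$. The length function is denoted $\ell$.

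For a periodic bijection $g$, put $g*s_a=gs_a$ if $g(a)<g(a+1)$, and $g*s_a=g$ otherwise. Iterating along a reduced word for $v\in\tS_n$ defines the \emph{Demazure product} $g*v$. For a proper subset $A\subsetneq\Z/n$, the \emph{cyclically decreasing element} $d_A$ is the product of the $s_a$ with $a\in A$, with $s_{a+1}$ to the left of $s_a$ whenever both occur.

\begin{defin}[{\cite{Lam06}}]\label{def:G}
For $w\in\tS_n$, let
\[
G_w(x;\beta)=\sum_{d_{A_1}*\cdots*d_{A_m}=w}\beta^{|A_1|+\dots+|A_m|-\ell(w)}\,x_1^{|A_1|}\cdots x_m^{|A_m|}.
\]
Setting $\beta=-1$ gives the \emph{affine stable Grothendieck polynomial} in $m$ variables. Setting $\beta=0$ gives the \emph{affine Stanley polynomial} $\tF_w(x)$.
\end{defin}

Let $k=n-1$. The $w$ that are minimal in their cosets $wS_n$ are indexed by the partitions with parts at most $k$, and the corresponding $\tF_w$ are the dual $k$-Schur functions \cite{Lam06}. The $k$-Schur functions form the basis of $\Z[h_1,\dots,h_k]$ that is dual to them under the Hall pairing.

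\subsection{Volume Polynomials and Lorentzian Polynomials}

By a \emph{volume polynomial} we mean a nonnegative rational multiple of
\[
\int_Y(x_0H_0+\dots+x_mH_m)^{\dim Y},
\]
where $Y$ is an irreducible projective variety and the $H_i$ are basepoint-free divisor classes. Setting a variable equal to zero preserves this class of polynomials.

A homogeneous polynomial of degree $D$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and the Hessian of each partial derivative of order $D-2$ has at most one positive eigenvalue. An M-convex set is the set of all lattice points of an integral generalized permutohedron. Below, $\epsilon_i$ is the $i$-th unit vector.

\begin{theorem}[{\cite[Theorem 4.6 and Proposition 4.4]{BH20}}]\label{thm:BH}
Every volume polynomial is Lorentzian. If $\sum_\alpha K_\alpha x^\alpha/\alpha!$ is Lorentzian, then $K_\alpha^2\ge K_{\alpha+\epsilon_i-\epsilon_j}K_{\alpha-\epsilon_i+\epsilon_j}$ for all $\alpha,i,j$.
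\end{theorem}

The next lemma is standard, and we include its proof.

\begin{lemma}\label{lem:gg}
Let $X$ be an irreducible projective variety, let $Q$ be a globally generated vector bundle of rank $r$ on $X$, and let $H_0,\dots,H_m$ be basepoint-free divisor classes. Then
\[
\sum_{|\alpha|=\dim X-r}\Big(\int_Xc_r(Q)H^\alpha\Big)\frac{x^\alpha}{\alpha!}
\]
is a volume polynomial.
\end{lemma}

\begin{proof}
After passing to a resolution, we may assume that $X$ is smooth. Let $U=H^0(X,Q)$ and $\mathcal K=\{(p,u)\in X\times U:u(p)=0\}$. Then $\mathcal K$ is a vector bundle over $X$, so it is smooth and irreducible. If $\mathcal K\to U$ is not dominant, then $c_r(Q)=0$ and the polynomial is zero.

Otherwise $\mathcal K\to U$ is smooth and proper over a dense open set, and each fiber over this set is a smooth subvariety of $X$ of class $c_r(Q)$. The total space over this open set is connected, so monodromy permutes the components of a fiber transitively. All components therefore have the same homology class in $X$. Thus $c_r(Q)$ is a positive multiple of the class of one component $Y$, and the multinomial theorem finishes the proof.
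\end{proof}

\subsection{Double Grothendieck Polynomials}

It is convenient to describe pipe dreams by edge labels.

\begin{defin}\label{def:tile}
A \emph{tile with parameter $z$} is a unit square whose north, east, west and south edges carry integer labels $N,E,W,S$, with $N\ne E$. It is of one of two kinds.
\begin{itemize}
\item An \emph{unmarked} tile has $W=N$ and $S=E$. Its weight is $1$.
\item A \emph{marked} tile has $W=\max(N,E)$ and $S=\min(N,E)$. Its weight is $z$ if $N<E$, and $\beta z$ if $N>E$.
\end{itemize}
In a \emph{filling} of a region, adjacent tiles agree on their common edge. The weight of a filling is the product of the weights of its tiles. Rows are numbered from north to south, and columns from west to east.
\end{defin}

Put $a\oplus b=a+b+\beta ab$ and $\ominus a=-a/(1+\beta a)$, so that $a\oplus(\ominus a)=0$. Let $\partial_a^y$ be the divided difference in $y_a,y_{a+1}$. We need three standard facts about the \emph{double Grothendieck polynomials} $\fG_u(x;y)$, for $u\in S_M$; see \cite{FK94} for the first two.

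\begin{enumerate}
\item[(G1)] Place a tile with parameter $x_i\oplus y_j$ in each cell $(i,j)$ with $i+j\le M$. Let each cell with $i+j=M+1$ pass its north label to its west edge. Then $\fG_u(x;y)$ is the total weight of the fillings with top labels $1,\dots,M$ and west labels $u(1),\dots,u(M)$.
\item[(G2)] If $s_au<u$, then $\fG_{s_au}=\partial^y_a\big((1+\beta y_{a+1})\fG_u\big)$.
\item[(G3)] The matrix $\big(\fG_\sigma(x;\ominus x_{\tau(1)},\dots,\ominus x_{\tau(m)})\big)_{\sigma,\tau\in S_m}$ is invertible over $\Q(x,\beta)$.
\end{enumerate}

Fact (G1) is the pipe dream formula. The marked tiles are the crosses, and the labels compute the Demazure product of the associated word. Fact (G2) is the defining recursion combined with $\fG_u(x;y)=\fG_{u^{-1}}(y;x)$. For (G3), set $\beta=0$. The entries become localizations of double Schubert polynomials, which vanish unless $\sigma\le\tau^{-1}$ and are nonzero when $\sigma=\tau^{-1}$.

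\section{Combinatorics of Column Codes}\label{sec:comb}

Here we express $G_w$ as the trace of a product of $n$ matrices of size $m!$ (Proposition~\ref{prop:transfer}). Throughout, $w\in\tS_n$ and $f(j)=w(j)+m$.

\subsection{Periodic Fillings}

\begin{defin}
A \emph{periodic filling} is a filling of $[m]\times\Z$, with parameter $x_i$ in row $i$, such that the top label of column $j$ is $j$, and translation by $n$ columns preserves the marks and adds $n$ to every label. Its weight is the product of the tile weights in columns $1,\dots,n$.
\end{defin}

\begin{lemma}\label{lem:filling}
The polynomial $G_w(x;\beta)$ is the total weight of the periodic fillings in which the bottom label of column $j$ is $f(j)$ for all $j$.
\end{lemma}

\begin{proof}
Let $M_i\subseteq\Z/n$ be the set of marked columns in row $i$. A marked tile has $W\ge E$. If a whole row were marked, its west labels would weakly increase as we move west, whereas they drop by $n$ every $n$ columns. Hence $M_i\ne\Z/n$.

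Conversely, fix a proper subset $M_i$, and suppose that the north labels of row $i$ form a periodic bijection $g$. The west label of an unmarked tile is its north label. Working west from each unmarked tile therefore determines all labels in the row.

To find the south labels, let $\pi(j)=j+1$ and start from $g\pi$, which has in position $j$ the north label of column $j+1$. Let $[a,b]$ be a maximal run of marked columns. The tiles in columns $b,b-1,\dots,a$ successively put the entries in positions $(b-1,b),\dots,(a-1,a)$ in decreasing order. When all runs have been processed, position $j$ holds the south label of column $j$. So the south labels form the periodic bijection $(g\pi)*d_{M_i-1}$. A marked tile has $N<E$ exactly when its step in this product increases the length.

Since $(g*s_a)\pi=(g\pi)*s_{a-1}$, the bottom labels of the whole filling are given by
\[
\pi^m\,(d_{A_1}*\cdots*d_{A_m}),\qquad\text{where }A_i=M_i-(m-i+1).
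\]
This equals $f=\pi^mw$ exactly when $d_{A_1}*\cdots*d_{A_m}=w$. In that case $\ell(w)$ of the marked tiles in one period have $N<E$, and each of the others contributes a factor $\beta$. The weights thus agree with Definition~\ref{def:G}.
\end{proof}

In each tile $\{W,S\}=\{N,E\}$. By the proof above, each integer $b$ therefore follows a single path, and every edge lies on one of these paths. The path of $b$ starts at the top of column $b$, moves south and west, and ends at the bottom of column $f^{-1}(b)$. In particular, $G_w(x;\beta)=0$ unless
\begin{equation}\label{eq:nonneg}
f(j)\ge j\quad\text{for all }j\in\Z.
\end{equation}
We assume \eqref{eq:nonneg} for the rest of this section and in Section~\ref{sec:trace}.

\subsection{Column Codes and Transfer Matrices}

\begin{defin}
For $j\in\Z$, let $U_j=\{f(a):a\le j\le f(a)\}$. The \emph{column code} of $w$ is $(c_1,\dots,c_n)$, where $c_j=\#\{b\in U_j:b<f(j)\}$.
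\end{defin}

The set $U_j$ consists of the labels that meet column $j$. It contains $f(j)$, and its smallest element is $j$. Moreover,
\begin{equation}\label{eq:U}
U_j\setminus\{j\}=U_{j+1}\setminus\{f(j+1)\},\qquad U_{j+n}=U_j+n .
\end{equation}

\begin{remark}
If $f(a)<a+n$ for all $a$, then $U_j\subseteq[j,j+n)$. The order of the labels in column $j$ is then the cyclically shifted order on residues that begins at $j$. This is a column-dependent order of the kind used in \cite{GGG26}. Working with integers rather than residues allows labels to wind around the cylinder any number of times.
\end{remark}

\begin{lemma}\label{lem:code}
We have $|U_j|=m+1$ for all $j$. Hence $0\le c_j\le m$. Moreover, $c_j=m$ for some $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the size of $U_j$ does not depend on $j$. Counting pairs $(a,j)$ with $a\le j\le f(a)$, up to translation by $n$, gives
\[
\sum_{j=1}^n|U_j|=\sum_{a=1}^n(f(a)-a+1)=n(m+1).
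\]
Suppose that $c_j<m$ for all $j$. Then $f(j)$ is never the largest element of $U_j$, so $\max U_{j+1}\le\max U_j$ for all $j$. This contradicts $U_{j+n}=U_j+n$.
\end{proof}

\begin{ex}\label{ex:code}
Let $n=m=3$ and $w=s_2s_1s_0$. Then $(f(1),f(2),f(3))=(2,4,9)$, and
\[
U_1=\{1,2,3,6\},\qquad U_2=\{2,3,4,6\},\qquad U_3=\{3,4,6,9\}.
\]
The column code is $(1,2,3)$.
\end{ex}

For $\sigma\in S_m$ and $0\le c\le m$, let $\sigma^{[c]}\in S_{m+1}$ be the permutation whose last entry is $c+1$ and whose first $m$ entries are in the same relative order as $\sigma$.

\begin{defin}
The \emph{transfer matrix} $T_c$ has rows and columns indexed by $S_m$. Its entry $T_c(\sigma,\sigma')$ is the total weight of the fillings of one column of $m$ tiles, with parameters $x_1,\dots,x_m$, that have top label $1$, bottom label $c+1$, west labels $\sigma^{[c]}(1),\dots,\sigma^{[c]}(m)$, and east labels $\sigma'(1)+1,\dots,\sigma'(m)+1$.
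\end{defin}

\begin{prop}\label{prop:transfer}
We have $G_w(x;\beta)=\operatorname{trace}(T_{c_1}\cdots T_{c_n})$.
\end{prop}

\begin{proof}
Take a periodic filling with bottom labels $f$. The labels on the west side of column $j$ are the elements of $U_j\setminus\{f(j)\}$, and those on the east side are the elements of $U_j\setminus\{j\}$. Let $\sigma_j\in S_m$ be the relative order of the west labels. Periodicity gives $\sigma_{n+1}=\sigma_1$.

Tile weights depend only on the relative order of the labels. So we may relabel column $j$ by the increasing bijection $U_j\to[m+1]$, and it becomes a filling counted by $T_{c_j}(\sigma_j,\sigma_{j+1})$. Conversely, by \eqref{eq:U}, any $n$ such column fillings with $\sigma_{n+1}=\sigma_1$ glue to a unique periodic filling with bottom labels $f$. Now apply Lemma~\ref{lem:filling}.
\end{proof}

\section{Trace Formulas}\label{sec:trace}

We now identify $T_c$ with a product of divided difference operators (Proposition~\ref{prop:operator}). Inverting the variables then gives Theorem~\ref{thm:main-trace}.

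\subsection{An Algebra of Operators}\label{sec:algebra}

Let $V$ be the vector space of functions $S_m\to\Q(x,\beta)$. Define operators on $V$ by
\[
(\xi_a\phi)(\tau)=x_{\tau(a)}\phi(\tau),\qquad(s_a\phi)(\tau)=\phi(\tau s_a),\qquad\partial_a=\frac1{\xi_a-\xi_{a+1}}(1-s_a).
\]
They give a representation of the twisted group algebra $\mathcal A=\Q(\beta,\xi_1,\dots,\xi_m)\rtimes S_m$. We write $\Tr$ for the trace on $V$. Explicitly,
\begin{equation}\label{eq:trace}
\Tr\Big(\sum_{\sigma\in S_m}r_\sigma(\xi)\,\sigma\Big)=\sum_{\tau\in S_m}r_{\mathrm{id}}(x_{\tau(1)},\dots,x_{\tau(m)}).
\end{equation}
In the operator formulas below, juxtaposition always means composition. For $0\le a\le m$, put
\[
\omega_a=\xi_1\cdots\xi_a,\qquad\theta_a=(\xi_1+\beta)\cdots(\xi_a+\beta).
\]
Both commute with $\partial_b$ whenever $b\ne a$.

\subsection{Columns as Operators}

Put $\delta_a=-\partial_a(1+\beta\xi_a)$, and define
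\[
D_0=\xi_1\cdots\xi_m,\qquad D_c=\delta_{c-1}\cdots\delta_1\,\xi_2\cdots\xi_m\quad(1\le c\le m).
\]
We regard a polynomial in $y_1,\dots,y_m$ as an element of $V$, by evaluating it at the points $y_a=\ominus x_{\tau(a)}$. By (G3), the polynomials $\fG_\sigma(x;y)$ with $\sigma\in S_m$ form a basis of $V$.

\begin{prop}\label{prop:operator}
In $V$ we have $D_c\,\fG_\sigma=\sum_{\sigma'\in S_m}T_c(\sigma,\sigma')\,\fG_{\sigma'}$.
\end{prop}

\begin{proof}
Apply (G1) to $\sigma^{[c]}\in S_{m+1}$, with column variables $y_0,y_1,\dots,y_m$. Removing the first column leaves a staircase for $S_m$. Setting $y_0=0$, we obtain
\begin{equation}\label{eq:firstcolumn}
\fG_{\sigma^{[c]}}(x;0,y_1,\dots,y_m)=\sum_{\sigma'}T_c(\sigma,\sigma')\,\fG_{\sigma'}(x;y_1,\dots,y_m).
\end{equation}
It suffices to show that the left side equals $D_c\fG_\sigma$ in $V$.

If $c=0$, then the label $1$ runs straight down the first column. For arbitrary $y_0$ this gives
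\[
\fG_{\sigma^{[0]}}(x;y_0,\dots,y_m)=p(y_0)\,\fG_\sigma(x;y_1,\dots,y_m),\qquad\text{where }p(t)=\prod_{i=1}^m(x_i\oplus t).
\]
Since $p(0)=x_1\cdots x_m=\xi_1\cdots\xi_m$ on $V$, the case $c=0$ follows.

For $c\ge1$ we have $\sigma^{[c]}=s_c\sigma^{[c-1]}<\sigma^{[c-1]}$, so (G2) applies. For $c=1$ it shows that the left side of \eqref{eq:firstcolumn} is
\[
\frac{(1+\beta y_1)\,p(0)\,\fG_\sigma(x;y_1,y_2,\dots)-p(y_1)\,\fG_\sigma(x;0,y_2,\dots)}{-y_1}.
\]
In $V$ we have $p(y_1)=0$ and $-y_1/(1+\beta y_1)=\xi_1$. The expression therefore equals $\xi_2\cdots\xi_m\fG_\sigma$, as required.

By (G2) again, passing from $c$ to $c+1$ applies the operator $\partial_c^y(1+\beta y_{c+1})$, which does not involve $y_0$. The set of evaluation points is stable under permuting coordinates, so this operator descends to $V$. On $V$ we have
\[
1+\beta y_a=\frac1{1+\beta\xi_a},\qquad y_c-y_{c+1}=\frac{\xi_{c+1}-\xi_c}{(1+\beta\xi_c)(1+\beta\xi_{c+1})}.
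\]
Hence the operator acts as $-\partial_c(1+\beta\xi_c)=\delta_c$. Induction on $c$ completes the proof.
\end{proof}

The matrix of $D_c$ is thus the transpose of $T_c$, and Proposition~\ref{prop:transfer} gives the first trace formula.

\begin{cor}\label{cor:first}
We have $G_w(x;\beta)=\Tr(D_{c_n}\cdots D_{c_1})$.
\end{cor}

\subsection{Inverting the Variables}

In the present notation, $B_0=1$ and $B_c=\omega_c\,\theta_{c-1}\,\partial_{c-1}\cdots\partial_1$ for $c\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:main-trace}]
Let $\iota$ be the automorphism of $\mathcal A$ that fixes $\beta$ and $S_m$ and sends each $\xi_a$ to $\xi_a^{-1}$. By \eqref{eq:trace}, applying $\iota$ to an operator inverts the $x_i$ in its trace. The element $\omega_m$ acts as the scalar $x_1\cdots x_m$. Corollary~\ref{cor:first} therefore gives
\[
(x_1\cdots x_m)^nG_w(x^{-1};\beta)=\Tr(E_{c_n}\cdots E_{c_1}),\qquad\text{where }E_c=\omega_m\,\iota(D_c).
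\]
Clearly $E_0=1$. Since $\iota(\partial_a)=-\xi_a\xi_{a+1}\partial_a$, we have $\iota(\delta_a)=\partial_a(\xi_a+\beta)\xi_{a+1}$. Hence $\iota(\delta_a)\,\omega_a=\omega_{a+1}\partial_a(\xi_a+\beta)$. Applying this for $a=1,\dots,c-1$ in turn, we find for $c\ge1$ that
\[
E_c=\iota(\delta_{c-1})\cdots\iota(\delta_1)\,\omega_1=\omega_c\;\partial_{c-1}(\xi_{c-1}+\beta)\cdots\partial_1(\xi_1+\beta).
\]

Now conjugate by $\Theta=\theta_1\cdots\theta_{m-1}$. The only factor of $\Theta$ that fails to commute with $\partial_a$ is $\theta_a$. Also $\xi_a+\beta=\theta_a/\theta_{a-1}$. Therefore
\[
\Theta\,\partial_a(\xi_a+\beta)\,\Theta^{-1}=\theta_a\,\partial_a\,\theta_{a-1}^{-1}=(\xi_a+\beta)\,\partial_a .
\]
Since $\xi_a$ commutes with $\partial_b$ for $b>a$, it follows that
\[
\Theta E_c\Theta^{-1}=\omega_c\,(\xi_{c-1}+\beta)\partial_{c-1}\cdots(\xi_1+\beta)\partial_1=B_c .
\]
The element $\Theta$ does not depend on $c$, so the trace of the product is unchanged. The remaining assertions are in Lemma~\ref{lem:code}.
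\end{proof}

\begin{ex}
Let $n=m=2$ and $w=s_1$. Then $G_w=x_1+x_2+\beta x_1x_2$, and the column code is $(2,1)$. Indeed,
\[
\Tr(B_1B_2)=x_1x_2\,\frac{x_1(x_1+\beta)-x_2(x_2+\beta)}{x_1-x_2}=x_1x_2(x_1+x_2+\beta).
\]
For Example~\ref{ex:code} with $\beta=0$, the relation $\partial_1\xi_1\partial_1=\partial_1$ gives
\[
\Tr(B_3B_2B_1)=x_1x_2x_3\sum_{\tau\in S_3}\tau\Big(\frac{x_1^3x_2^2}{(x_1-x_2)(x_2-x_3)}\Big)=x_1x_2x_3\,(s_{21}-s_{111}).
\]
\end{ex}

\section{Geometric Properties of Closed Chains of Flags}\label{sec:geom}

The goal of this section is to show that traces of the above shape give volume polynomials (Theorem~\ref{thm:geom}). We first construct a variety that computes the trace, and then prove that it is irreducible.

\subsection{Smoothness and Fixed Points}

Let $\Fl$ be the variety of complete flags in $\C^m$. Let $T$ be the diagonal torus, and let $-x_a$ be the weight of the $a$-th basis vector. We identify $\tau\in S_m$ with the coordinate flag whose $a$-th subspace is spanned by the basis vectors $\tau(1),\dots,\tau(a)$.

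\begin{defin}
For a word $\bi=(i_1,\dots,i_L)$ in the letters $[m-1]$, let
\[
\cB_\bi=\{(F^0,\dots,F^L)\in\Fl^{L+1}:F^t_a=F^{t-1}_a\text{ for all }t\in[L]\text{ and }a\ne i_t\}.
\]
For $g\in\mathrm{GL}_m$, the variety of \emph{closed chains} $\cL_{\bi,g}\subseteq\cB_\bi$ is defined by $F^L=gF^0$. A \emph{closed walk} is a sequence $(\tau_0,\dots,\tau_L)$ in $S_m$ with $\tau_t\in\{\tau_{t-1},\tau_{t-1}s_{i_t}\}$ for all $t$ and $\tau_L=\tau_0$. The word $\bi$ is \emph{full} if it contains every letter of $[m-1]$.
\end{defin}

\begin{prop}\label{prop:smooth}
There is an element $g\in T$ for which $\cL=\cL_{\bi,g}$ is smooth of pure dimension $L$. The variety $\cL$ is $T$-stable, and its fixed points are the closed walks. The tangent weights at a closed walk are
\begin{equation}\label{eq:weights}
x_{\tau_t(i_t)}-x_{\tau_t(i_t+1)},\qquad t=1,\dots,L .
\end{equation}
\end{prop}

\begin{proof}
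The variety $\cB_\bi$ is a tower of $L$ many $\PP^1$-bundles over $\Fl$. The map $\cB_\bi\times\mathrm{GL}_m\to\Fl\times\Fl$ given by $(gF^0,F^L)$ is transverse to the diagonal, because $\mathrm{GL}_m$ acts transitively on $\Fl$. So the preimage of the diagonal is smooth of dimension $L+m^2$. By generic smoothness, its scheme-theoretic fiber $\cL_{\bi,g}$ is smooth of pure dimension $L$ for general $g$. We choose such a $g$ with distinct eigenvalues and conjugate it into $T$.

Then $T$ commutes with $g$, so it acts on $\cL$. Since $g$ fixes every coordinate flag, the fixed points of $T$ are the closed walks. The normal bundle of $\cL$ in $\cB_\bi$ is the equivariant pullback of the normal bundle of the diagonal. At a closed walk it therefore has the weights of the tangent space to $\Fl$ at $\tau_0$.

The tangent weights of $\cB_\bi$ are these same weights, together with one weight for each $\PP^1$-bundle. The $t$-th bundle contributes $\operatorname{Hom}(F^t_{i_t}/F^t_{i_t-1},F^t_{i_t+1}/F^t_{i_t})$, which has the weight \eqref{eq:weights}.
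\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{prop:irreducible}
If $\bi$ is full, then $\cL$ is irreducible.
\end{prop}

\begin{proof}
Restrict to the one-parameter subgroup of $T$ on which $x_a$ takes the value $-a$. Its fixed points are again the closed walks. Each component of $\cL$ is smooth and projective. By the Bia\l ynicki-Birula decomposition \cite{BB73}, it therefore contains a fixed point at which all tangent weights are positive.

At such a point, $\tau_t(i_t)<\tau_t(i_t+1)$ for every $t$. So $\ell(\tau_t)\le\ell(\tau_{t-1})$, with equality only if $\tau_t=\tau_{t-1}$. The walk is closed, so it must be constant. As $\bi$ is full, $\tau_0$ has no descent and is the identity. Thus there is only one such fixed point, and $\cL$ has only one component.
\end{proof}

\subsection{Traces and Volume Polynomials}

For a polynomial $C=\sum_\gamma C_\gamma\,\beta^{\gamma_0}x_1^{\gamma_1}\cdots x_m^{\gamma_m}$ and a vector $R=(R_0,\dots,R_m)$ of nonnegative integers, put
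\[
C^R=\sum_{\gamma\le R}C_\gamma\,x_0^{R_0-\gamma_0}x_1^{R_1-\gamma_1}\cdots x_m^{R_m-\gamma_m},
\]
where $\gamma\le R$ is meant coordinatewise.

\begin{theorem}\label{thm:geom}
Let $\bi$ be a full word, and let each of $p_0,\dots,p_L$ be a product of operators of the form $\omega_a$ or $\theta_a$. Then
\[
C=\Tr(p_0\,\partial_{i_1}p_1\cdots\partial_{i_L}p_L)
\]
is a homogeneous polynomial in $\beta,x_1,\dots,x_m$, and $\Nm(C^R)$ is a volume polynomial for every $R$.
\end{theorem}

\begin{proof}
The definition of $\partial_i$ can be rewritten as
\[
(\partial_i\phi)(\tau)=\sum_{\tau'\in\{\tau,\tau s_i\}}\frac{\phi(\tau')}{x_{\tau'(i)}-x_{\tau'(i+1)}}.
\]
Write $p(\tau)$ for the result of substituting $\xi_a=x_{\tau(a)}$ in $p$. Then
\begin{equation}\label{eq:localization}
C=\sum_{\text{closed walks}}\frac{p_0(\tau_0)\,p_1(\tau_1)\cdots p_L(\tau_L)}{\prod_{t=1}^L\big(x_{\tau_t(i_t)}-x_{\tau_t(i_t+1)}\big)}.
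\end{equation}

Let an additional factor $\C^*$ act trivially on $\cL$, and let $\C_\beta$ be its character of weight $\beta$. Form an equivariant vector bundle $Q$ on $\cL$ by taking a summand $(F^t_a)^\vee$ for each factor $\omega_a$ of $p_t$, and a summand $(F^t_a)^\vee\otimes\C_\beta$ for each factor $\theta_a$ of $p_t$. Let $r$ be the rank of $Q$. The numerator in \eqref{eq:localization} is the restriction of $c_r(Q)$ to the fixed point, and by Proposition~\ref{prop:smooth} the denominator is the product of the tangent weights. By the localization formula \cite{AB84}, $C$ is the equivariant integral of $c_r(Q)$ over $\cL$. In particular, it is a homogeneous polynomial.

Now let $\PP=\PP^{R_0}\times\cdots\times\PP^{R_m}$, with hyperplane classes $H_0,\dots,H_m$. The element $g$ acts diagonally on $\mathcal E=\bigoplus_{a=1}^m\cO(-H_a)$. Let $\mathrm{pr}:\cY\to\PP$ be the bundle of closed chains of flags in the fibers of $\mathcal E$. It is Zariski locally trivial with fiber $\cL$. By Proposition~\ref{prop:irreducible}, $\cY$ is an irreducible projective variety.

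The bundle $Q$ induces a bundle $\mathcal Q$ on $\cY$, in which $\C_\beta$ becomes $\cO(H_0)$. Each summand of $\mathcal Q$ is a quotient of the pullback of $\mathcal E^\vee$ or of $\mathcal E^\vee\otimes\cO(H_0)$. Hence $\mathcal Q$ is globally generated. The class $\mathrm{pr}_*c_r(\mathcal Q)$ is obtained from the equivariant integral $C$ by substituting $\beta=H_0$ and $x_a=H_a$. Consequently,
\[
\int_\cY c_r(\mathcal Q)H^\alpha=
\begin{cases}C_{R-\alpha}&\text{if }\alpha\le R,\\0&\text{otherwise.}\end{cases}
\]
These numbers are the coefficients of $C^R$, so Lemma~\ref{lem:gg} applies.
\end{proof}

\section{Log-Concavity in Affine Schubert Calculus}\label{sec:logconcave}

We can now prove the two remaining main theorems.

\subsection{Affine Stanley and Affine Stable Grothendieck Polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:main-volume}]
If \eqref{eq:nonneg} fails, then all the polynomials vanish. So assume that it holds, and let
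\[
C=\sum_{j\ge0}\beta^j(x_1\cdots x_m)^n\,G_w^{(j)}(x^{-1})=\Tr(B_{c_n}\cdots B_{c_1}).
\]
Some $c_j$ equals $m$, and $B_m$ contains every $\partial_a$. The trace therefore has the form required in Theorem~\ref{thm:geom}. For $R=(e,n,\dots,n)$ we have
\[
C^R=\sum_{j=0}^ex_0^{e-j}G_w^{(j)}(x).
\]
This proves the first claim in (2), and setting $x_0=0$ proves the second. The case $e=0$ is (1).

For (3), set $\beta=0$ in Corollary~\ref{cor:first} and conjugate by the longest element of $S_m$. This sends $\xi_a$ to $\xi_{m+1-a}$ and $\partial_a$ to $-\partial_{m-a}$. So $D_0$ becomes $\omega_m$, and for $c\ge1$ the operator $D_c$ becomes $\partial_{m-c+1}\cdots\partial_{m-1}\omega_{m-1}$. Thus $\tF_w(x)$ is itself a trace as in Theorem~\ref{thm:geom}, and we take $R=(0,n-1,\dots,n-1)$.

In each case the Lorentzian property follows from Theorem~\ref{thm:BH}.
\end{proof}

\begin{remark}
Part (3) says that $\tF_w$ is \emph{dually Lorentzian} in the sense of \cite{RSW23}. This alone would not give (1). For example, $a^2+ab+b^2$ with $a=x_1+x_2$ and $b=x_3+x_4$ is dually Lorentzian by \cite[Theorem 5.12]{RSW23}, but the Hessian of its normalization has eigenvalues $5,1,-1,-1$. This is why the second trace formula is needed.
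\end{remark}

\begin{cor}\label{cor:ineq}
Let $K_w(\alpha)$ be the number of factorizations $w=d_{A_1}*\cdots*d_{A_m}$ with $|A_i|=\alpha_i$ for all $i$. For all $\alpha$ and all $i,j\in[m]$,
\[
K_w(\alpha)^2\ge K_w(\alpha+\epsilon_i-\epsilon_j)\,K_w(\alpha-\epsilon_i+\epsilon_j),\qquad
K_w(\alpha)^2\ge K_w(\alpha+\epsilon_i)\,K_w(\alpha-\epsilon_i).
\]
Moreover, every lattice point in the Newton polytope of $G_w(x;-1)$ is the exponent of a monomial of $G_w(x;-1)$.
\end{cor}

\begin{proof}
Take $e=mn$ in Theorem~\ref{thm:main-volume}(2), so that every component of $G_w$ occurs. The inequalities are those of Theorem~\ref{thm:BH}, where the second one uses the variable $x_0$. The support of this homogenization is M-convex, so it contains all lattice points of its convex hull. Forgetting the exponent of $x_0$ preserves this property.
\end{proof}

\subsection{$k$-Schur Polynomials}

Let $k=n-1$, and let $\Gr$ be the affine Grassmannian of $\mathrm{SL}_n$. Its points are the $\C[[t]]$-lattices $\Lambda\subset\C((t))^n$ of index zero relative to the standard lattice. Let $\cdots\subset\Lambda_{-1}\subset\Lambda_0\subset\Lambda_1\subset\cdots$ be the standard lattice chain, with $t\Lambda_j=\Lambda_{j-n}$.

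The homotopy equivalence $\Gr\simeq\Omega SU(n)$ makes $H_*(\Gr)$ a ring. By Lam's theorem \cite[Theorem 7.1]{Lam08}, there is a ring isomorphism $H_*(\Gr)\cong\Z[h_1,\dots,h_k]$ that sends the class of the Schubert variety $X_\lambda$ to $s_\lambda^{(k)}$. For $1\le a\le k$, the generator $h_a$ is the class of
\[
X_{(a)}=\{\Lambda:\Lambda_{-1}\subset\Lambda\subset\Lambda_a\}\cong\PP^a .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main-kschur}]
On any Schubert variety we have $\Lambda_{-r}\subset\Lambda\subset\Lambda_r$ for large $r$. So $\mathcal S=\Lambda/\Lambda_{-r}$ is a subbundle of rank $r$ of a trivial bundle. The graded pieces $\eta_a$ of $c(\mathcal S)^{-1}$ do not depend on $r$, and define classes in $H^{2a}(\Gr)$.

The stable class of $\mathcal S$ is classified by the Bott map $\Omega SU(n)\to BU$, which takes products of loops to direct sums up to homotopy \cite{PS86}. It follows that
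\[
\Phi(\gamma)=\sum_\alpha x^\alpha\int_\gamma\eta_{\alpha_1}\cdots\eta_{\alpha_m}
\]
defines a ring homomorphism $H_*(\Gr)\to\Z[x]$. On $X_{(a)}$, the bundle $\mathcal S$ is an extension of $\cO(-1)$ by a trivial bundle, so $\Phi([X_{(a)}])=h_a(x)$. By Lam's theorem, $\Phi([X_\lambda])=s_\lambda^{(k)}(x)$ for all $\lambda$.

Let $X$ be the fiber product of $m$ copies of the bundle of lines $\PP(\mathcal S)$ over $X_\lambda$. It is irreducible, and its tautological classes $H_1,\dots,H_m$ are basepoint-free. Along each factor, $H_i^{r-1+a}$ pushes forward to $\eta_a$. So the coefficient of $x^\alpha$ in $s_\lambda^{(k)}(x)$ is
\[
\int_X(H_1\cdots H_m)^{r-1}H^\alpha .
\]
Now apply Lemma~\ref{lem:gg} with $Q=\bigoplus_i\cO(H_i)^{\oplus(r-1)}$, followed by Theorem~\ref{thm:BH}.
\end{proof}

\section{Connections to Quantum Schubert Calculus}\label{sec:quantum}

We end by translating Theorem~\ref{thm:main-volume} into quantum cohomology. Consider the Grassmannian of $r$-planes in $\C^n$, with Schubert classes $\sigma_\lambda$ and special classes $\sigma_a$, where $\sigma_a=0$ for $a>n-r$.

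\begin{defin}[{\cite{BCF99}}]
The \emph{quantum Kostka number} $K_{\lambda/d/\mu}(\alpha)$ is the coefficient of $q^d\sigma_\lambda$ in the quantum product $\sigma_\mu\star\sigma_{\alpha_1}\star\cdots\star\sigma_{\alpha_m}$.
\end{defin}

\begin{cor}
For all $\lambda,\mu,d$ and $m$, the polynomial $\sum_\alpha K_{\lambda/d/\mu}(\alpha)\,x^\alpha/\alpha!$ is a volume polynomial. In particular, normalized cylindric skew Schur polynomials are Lorentzian, and
\[
K_{\lambda/d/\mu}(\alpha)^2\ge K_{\lambda/d/\mu}(\alpha+\epsilon_i-\epsilon_j)\,K_{\lambda/d/\mu}(\alpha-\epsilon_i+\epsilon_j).
\]
\end{cor}

\begin{proof}
By \cite{BCF99,Pos05}, the number $K_{\lambda/d/\mu}(\alpha)$ is the coefficient of $x^\alpha$ in the cylindric skew Schur function $s_{\lambda/d/\mu}$. By \cite{Lam06}, every nonzero cylindric skew Schur function equals $\tF_w$ for a $321$-avoiding $w\in\tS_n$. Apply Theorem~\ref{thm:main-volume}(1) and Theorem~\ref{thm:BH}.
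\end{proof}

The case $d=0$ recovers Zhang's theorem on skew Schur polynomials \cite{Zha26}.

\begin{thebibliography}{HMMS22}

\bibitem[AB84]{AB84} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[BB73]{BB73} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BCF99]{BCF99} A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton, \emph{Quantum multiplication of Schur polynomials}, J. Algebra 219 (1999), 728--746.

\bibitem[BH20]{BH20} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020), 821--891.

\bibitem[CGGS21]{CGGS21} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Positroid links and braid varieties}, arXiv:2105.13948.

\bibitem[CLM24]{CLM24} Y.~Cid-Ruiz, Y.~Li and J.~P. Matherne, \emph{Log-concavity of polynomials arising from equivariant cohomology}, arXiv:2411.17572.

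\bibitem[ER96]{ER96} R.~Ehrenborg and M.~Readdy, \emph{Juggling and applications to $q$-analogues}, Discrete Math. 157 (1996), 107--125.

\bibitem[FK94]{FK94} S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--190.

\bibitem[GGG26]{GGG26} J.~Gao, S.~Gao and Y.~Gao, \emph{Tilted Richardson varieties}, arXiv:2602.05326.

\bibitem[HMMS22]{HMMS22} J.~Huh, J.~P. Matherne, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. 375 (2022), 4411--4427.

\bibitem[KLS13]{KLS13} A.~Knutson, T.~Lam and D.~E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem[Lam06]{Lam06} T.~Lam, \emph{Affine Stanley symmetric functions}, Amer. J. Math. 128 (2006), 1553--1586.

\bibitem[Lam08]{Lam08} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008), 259--281.

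\bibitem[LSS10]{LSS10} T.~Lam, A.~Schilling and M.~Shimozono, \emph{$K$-theory Schubert calculus of the affine Grassmannian}, Compos. Math. 146 (2010), 811--852.

\bibitem[Lus85]{Lus85} G.~Lusztig, \emph{Character sheaves I}, Adv. Math. 56 (1985), 193--237.

\bibitem[Mag98]{Mag98} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. 73 (1998), 603--636.

\bibitem[MSS22]{MSS22} K.~M\'esz\'aros, L.~Setiabrata and A.~St.~Dizier, \emph{An orthodontia formula for Grothendieck polynomials}, Trans. Amer. Math. Soc. 375 (2022), 1281--1303.

\bibitem[Pos05]{Pos05} A.~Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005), 473--509.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[RSW23]{RSW23} J.~Ross, H.~S\"uss and T.~Wannerer, \emph{Dually Lorentzian polynomials}, arXiv:2304.08399.

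\bibitem[WZZ24]{WZZ24} B.~Wang, C.~X.~T. Zhang and Z.-X. Zhang, \emph{Newton polytopes of dual $k$-Schur polynomials}, arXiv:2401.14632.

\bibitem[Zha26]{Zha26} P.~B. Zhang, \emph{Normalized skew Schur polynomials are Lorentzian}, arXiv:2608.12266.

\end{thebibliography}

\end{document}
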